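\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sig}{\mathbf{\Sigma}}
\newcommand{\Sbar}{\overline{\mathbf{\Sigma}}}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
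\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}

\title{Rational singularities and $F$-regularity of splitting loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for every reductive group $G$ and in every characteristic, all splitting loci in the stack of $G$-bundles on $\bP^1$ have rational singularities. In positive characteristic they are strongly $F$-regular. This extends a theorem of Lin, who treated tame splitting types for $\GL_r$ in characteristic zero. We prove the same statements for the closure of any point in the stack of coherent sheaves on $\bP^1$, and we determine which splitting loci of vector bundles are canonical or terminal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The base of a family of principal bundles on $\bP^1$ is stratified by the isomorphism class of the bundle, and the strata are known as splitting loci. In this paper we study the singularities of their closures in the universal family, with no restriction on the splitting type, the reductive structure group, or the characteristic.

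Let $k$ be an algebraically closed field, let $G$ be a connected reductive group over $k$, and let $\Bun_G$ be the stack of $G$-bundles on $\bP^1$. Its $k$-points are the bundles $E_\lambda$ with transition function $z^\lambda$, where $\lambda$ is a dominant coweight. We write $\Sig_\lambda$ for the locally closed substack defined by $E_\lambda$ and $\Sbar_\lambda$ for its reduced closure. When $G=\GL_r$, the coweight is a splitting type $\vec e=(e_1\le\dots\le e_r)$. Such a type is called tame if it can be cut into two pieces, in each of which the entries differ by at most one.

\begin{definition}
A variety $X$ has rational singularities if it is Cohen--Macaulay and has a resolution $\rho:\widetilde X\to X$ with $R\rho_*\cO_{\widetilde X}=\cO_X$. A stack has rational singularities if every variety that is smooth over it does.
\end{definition}

In characteristic zero this is the usual notion. In any characteristic, duality gives $R^{>0}\rho_*\omega_{\widetilde X}=0$, and every other resolution has the same properties \cite[Theorem 1]{CR11}.

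Lin \cite[Theorem 1]{Lin25a} proved that $\Sbar_{\vec e}$ has rational singularities when $\vec e$ is tame and $k$ has characteristic zero. The first type that is not tame, $(-2,0,2)$, is left open in \cite{Lin25b}. We prove the general statement.

\begin{theorem}\label{thm:main}
For every $k$, $G$ and $\lambda$, the stack $\Sbar_\lambda$ has rational singularities. If $k$ has positive characteristic, then $\Sbar_\lambda$ is strongly $F$-regular.
\end{theorem}

In particular, the hyper-Quot resolutions of \cite{Lin25a} always satisfy $R\rho_*\cO=\cO$. In Hurwitz--Brill--Noether theory, we get the following consequence.

\begin{corollary}
Let $f:C\to\bP^1$ be a general cover of degree $r$ and genus $g$, in characteristic zero or $p>r$. Then every Brill--Noether splitting locus $W^{\vec e}(C)$ has rational singularities. In characteristic $p$ it is strongly $F$-regular.
\end{corollary}
\begin{proof}
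The locus $W^{\vec e}(C)$ is the preimage of $\Sbar_{\vec e}$ under $L\mapsto f_*L$, and this map is smooth by \cite{Lar21}.
\end{proof}

The proof of Theorem \ref{thm:main} has two steps. First we identify $\Sbar_\lambda$, locally in the smooth topology, with open subsets of Richardson varieties in the affine flag variety, and deduce $F$-regularity. This step adapts known methods. The Frobenius splitting is due to Mathieu (see \cite{KS14}), and we use it in the form given by Knutson \cite{Knu09}. Kumar and Schwede \cite{KS14} proved that Kac--Moody Richardson varieties are of klt type in characteristic zero. Once the identification is made, the characteristic zero case of Theorem \ref{thm:main} can therefore also be read off from their work, although we have not seen this consequence recorded. For normality of opposite Schubert varieties, see \cite{KSh09,Kat20}.

In characteristic $p$, $F$-regularity does not supply a resolution, and Kumar and Schwede point out that they know of no explicit one in the Kac--Moody case. In the second step we construct a resolution of $\Sbar_\lambda$ for every $G$, by canonical weighted blow-ups of the smaller strata, and we compute its higher direct images. Blowing up strata in order of dimension is an old idea; compare \cite{Ber92} in rank two and \cite{MP98}.

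Splitting loci of vector bundles were already known to be normal and Cohen--Macaulay \cite{LLV25}. In rank two they are modeled on Hankel determinantal rings. These are $F$-pure, and $F$-rational for large $p$, by \cite{CMSV18}, and certain cases were shown to be $F$-regular in \cite{SZ26}.

For $\GL_r$ we can go further and allow torsion. Let $\Coh$ be the stack of coherent sheaves on $\bP^1$, and let $\Sbar_E\subset\Coh$ be the reduced closure of the point defined by a sheaf $E$.

\begin{theorem}\label{thm:coh}
Let $E$ be any coherent sheaf on $\bP^1$. In positive characteristic, $\Sbar_E$ is strongly $F$-regular. In every characteristic it has rational singularities.
\end{theorem}

The affine flag variety plays no role here. We work instead with orbit closures of matrix pencils, and build an explicit splitting from minors, in the spirit of \cite{MvdK92,HT08,Knu09}. The rank zero case is that of closures of conjugacy classes of matrices \cite{KP79,Don90,MvdK92,JPS26}. Earlier results on the singularities of pencils include those for maximal orbits \cite{Bob11} and for one-step orbits \cite{LW18}.

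Finally, we ask how mild the singularities are. Lin \cite{Lin25b} classified the $\Q$-Gorenstein splitting loci of vector bundles and raised the problem of computing their discrepancies.

\begin{theorem}\label{thm:discrep}
Let $k$ have characteristic zero, and suppose that $\Sbar_{\vec e}\subset\Bun_{\GL_r}$ is $\Q$-Gorenstein, with $r\ge2$. If $\vec e$ is an arithmetic progression of difference $d\ge2$, then the least log discrepancy of an exceptional divisor over $\Sbar_{\vec e}$ is $2/d$. In all other cases $\Sbar_{\vec e}$ is terminal.
\end{theorem}

For instance, $\Sbar_{(-2,0,2)}$ is canonical and not terminal.

\section{Frobenius splitting}\label{sec:prelim}
In this section $k$ has characteristic $p>0$, and varieties are integral and quasi-projective. We collect the standard facts that we need; see \cite{BK05,HH89,SS10}.

A variety $Y$ is \emph{split along} an effective Cartier divisor $D$ if $\cO_Y\to F^e_*\cO_Y(D)$ has a left inverse for some $e\ge1$. It is \emph{globally $F$-regular} if it is split along every such $D$. For affine $Y$ this is strong $F$-regularity. Strong $F$-regularity is local in the smooth topology, holds for smooth varieties, and implies that $Y$ is normal and Cohen--Macaulay. Note that part (1) below does not assume normality.

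\begin{lemma}\label{lem:Freg}
\begin{enumerate}
\item If $Y$ is split along $D$, then it is split along every multiple of $D$. If moreover $Y\setminus D$ is globally $F$-regular, then so is $Y$.
\item Let $Y$ be globally $F$-regular. If $\pi:Y\to Y'$ satisfies $\pi_*\cO_Y=\cO_{Y'}$, then $Y'$ is globally $F$-regular. If $Y$ is projective over an affine variety, then $H^{>0}(Y,\cO_Y)=0$.
\item For smooth $Y$, global $F$-regularity passes to open subsets and to $Y\times\bA^m$. If $Y$ is projective over an affine variety, it can be checked over an affine open cover of the base.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Twist a splitting $F^e_*\cO(D)\to\cO$ by $\cO(D)$ and compose it with itself. This gives a splitting along $(p^e+1)D$, and we can iterate. A splitting of $Y\setminus D$ along $D'$ extends to a map $F^e_*\cO_Y(D')\to\cO_Y(mD)$ sending $1$ to $1$. Compose this with a splitting along $mD$.

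(2) Splittings push forward. For the vanishing, split along a divisor $D$ with $H^{>0}(\cO(D))=0$.

(3) Divisors on an open subset extend to $Y$. For the product, apply (1) to $D\times\bA^m$ with $Y\setminus D$ affine. Finally, a splitting exists exactly when the evaluation map $\Hom(F^e_*\cO(D),\cO)\to H^0(\cO)$ is onto. This condition is local on the base and persists when $e$ grows.
\end{proof}

Now let $Y$ be smooth. Maps $\psi:F_*\cO_Y\to\cO_Y$ correspond to sections $s$ of $\omega_Y^{1-p}$. In local coordinates $y_i$ at a point, the value of $\psi(1)^p$ there is the coefficient of $\prod y_i^{p-1}$ in $s$. A closed subscheme is \emph{compatible} with $\psi$ if $\psi$ preserves its ideal. We use three facts.
\begin{itemize}
\item Compatibility passes to intersections, to irreducible components of reduced subschemes, and to images under proper maps $\pi$ with $\pi_*\cO=\cO$.
\item If $\psi(h)=1$ for some function $h$, then compatible subschemes are Frobenius split. Hence they are reduced and weakly normal \cite[\S1.2]{BK05}. A weakly normal variety whose normalization map is bijective is normal.
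\item A subvariety of codimension $c$ along which $s$ has multiplicity at least $c(p-1)$ is compatible \cite{LMP98}. Indeed, $\mathfrak m^{c(p-1)+1}\subset\mathfrak m^{[p]}$ at its generic point. For $c=1$ the converse holds.
\end{itemize}

To return to characteristic zero we use Smith's theorem \cite{Smi97}: a variety whose reductions modulo almost all primes are strongly $F$-regular has rational singularities.

\section{\texorpdfstring{$F$-regularity of $\Sbar_\lambda$}{F-regularity of splitting loci}}\label{sec:Freg}
In this section we cover $\Bun_G$ by Schubert cells and prove the second assertion of Theorem \ref{thm:main}.

\subsection{A smooth cover by Schubert cells}
Fix opposite Borel subgroups $B,B^-$ with common maximal torus $T$. Let $I\subset G(k[[z]])$ and $I^-\subset G(k[z^{-1}])$ be their preimages. Let $\cM$ be the smooth stack of $G$-bundles with a $B$-reduction at $0$ and a $B^-$-reduction at $\infty$. The affine flag variety $\Fl=G(k((z)))/I$ maps to $\cM$. For $v,w$ in the extended affine Weyl group, put $C_v=IvI/I\cong\bA^{\ell(v)}$ and $C^w=I^-wI/I$. We recall the basic properties of the Bruhat and Birkhoff decompositions, which hold in all characteristics (see \cite{Fal03}).
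\begin{enumerate}
\item[(a)] The sets $C^w$ are the fibers of the surjection $\Fl(k)\to\cM(k)$. The point $w$ of $\cM$ is a smooth locally closed substack of codimension $\ell(w)$. Its closure $\cM^w$ consists of the points $u\ge w$.
\item[(b)] For a simple reflection $s$, $\Fl$ is fibered in projective lines, called $s$-lines. An $s$-line meeting $C^w$ lies in $C^w\cup C^{ws}$, with exactly one point in the orbit indexed by the longer element. If $vs<v$, there is an $\bA^1$-bundle $C_v\to C_{vs}$ whose fiber over $x$ is the $s$-line through $x$ with $x$ removed.
\item[(c)] The torus $\widetilde T=T\times\Gm$, where $\Gm$ scales $z$, preserves all $C_v$ and $C^w$. It has a cocharacter that contracts each $C_v$ to $v$, and whose inverse contracts each $C^w$ to $w$.
\end{enumerate}
Right multiplication by elements of length zero identifies the components of $\Fl$ and respects both decompositions. So we may assume that $v$ and $w$ lie in the affine Weyl group, which is a Coxeter group.

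\begin{lemma}\label{lem:cells}
The map $C_v\to\cM$ is smooth. For $w\le v$, the preimage $X^w_v\subset C_v$ of $\cM^w$ is irreducible of codimension $\ell(w)$, and its normalization map is bijective.
\end{lemma}
\begin{proof}
The Kodaira--Spencer map at $x\in C_v$ is induced by
\[
\operatorname{Lie}I\to\mathfrak g((z))/(\operatorname{Lie}I^-+\operatorname{Ad}_x\operatorname{Lie}I),
\]
which is onto. This proves smoothness. Hence $C^w\cap C_v$ is smooth of pure dimension $\ell(v)-\ell(w)$, and it is dense in $X^w_v$.

We show that it is irreducible by the recursion of \cite{Deo85}. Choose $s$ with $vs<v$, and project to $C_{vs}$. If $ws<w$, then $C^w\cap C_v$ maps bijectively onto $C^{ws}\cap C_{vs}$. If $ws>w$, it has fibers $\Gm$ over $C^w\cap C_{vs}$ and fibers $\bA^1$ over $C^{ws}\cap C_{vs}$. The second part has dimension at most $\ell(v)-\ell(w)-1$, so it contains no component. In both cases irreducibility follows by induction.

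By (c), the variety $X^w_u$ is a cone with vertex $u$. Its normalization is the spectrum of a nonnegatively graded domain, so it has a single point over $u$. Normalization commutes with smooth base change. Therefore the normalization of $\cM^w$ has a single point over every $u\ge w$, and the last claim follows.
\end{proof}

\subsection{The splitting}
\begin{proposition}\label{prop:Freg}
In characteristic $p>0$, the varieties $X^w_v$ and the stacks $\Sbar_\lambda$ are strongly $F$-regular.
\end{proposition}
\begin{proof}
Let $D=\bigcup_s\cM^s$, a reduced Cartier divisor. We use the same letter for its pullbacks. Its complement in the neutral component of $\Fl$ is $C^1$. Since $C_s\to\cM$ is smooth, $D$ has degree one on the $s$-line through the base point.

Choose a reduced word for $v$, of length $\ell$. The Bott--Samelson variety is a tower of $\bP^1$-bundles $Y_\ell\to\dots\to Y_0=\Spec k$ with sections $\partial_j\subset Y_j$, and it contains $C_v$ as an open subset. Let $D_j$ be the pullback of $D$ under $Y_j\to\Fl$. The line bundles $\omega_{Y_j/Y_{j-1}}(\partial_j)$ and $\cO(D_{j-1}-D_j)$ agree, because both have fiber degree $-1$ and are trivial on $\partial_j$. Thus
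\[
-K_{Y_\ell}\sim\partial_1+\dots+\partial_\ell+D_\ell.
\]
The $\partial_j$ meet transversally in a point outside $D_\ell$. By the Mehta--Ramanathan criterion \cite[Proposition 1.3.11]{BK05}, the $(p-1)$-st power of this anticanonical section is a splitting. Restrict it to $C_v$.

Every $X^w_v$ is compatible with this splitting. If $\ell(w)=1$, it is a component of $D$. If $\ell(w)\ge2$, deleting the first or the last letter of a reduced word gives distinct elements $w',w''<w$ of length $\ell(w)-1$. By Lemma \ref{lem:cells}, $X^w_v$ is a component of $X^{w'}_v\cap X^{w''}_v$, and we conclude by induction. So $X^w_v$ is weakly normal, and Lemma \ref{lem:cells} shows that it is normal.

Let $\dot w\in G(k((z)))$ represent $w$, and let $f$ be a polynomial on $C_v$ cutting out the translate $\dot wD$. We claim that the nonvanishing locus of $f$ on $X^w_v$ is $C^w\cap C_v$. The set $\dot wC^1$ is open, is stable under $\widetilde T$, and contains $w$. By (c), it contains $C^w$. Conversely, if $x\in C^u\cap\dot wC^1$, then $w\in\overline{\widetilde Tx}\subset\overline{C^u}$, so $u\le w$. This proves the claim.

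The zero set of $f$ on $X^w_v$ is thus a union of compatible divisors $X^u_v$. So the smooth locus of $X^w_v$ is split along their sum, and hence along $\operatorname{div}f$. By normality the same holds for $X^w_v$. The complement of $\operatorname{div}f$ is smooth and affine, so Lemma \ref{lem:Freg}(1) shows that $X^w_v$ is strongly $F$-regular. Hence so is $\cM^w$.

Finally, $\cM\to\Bun_G$ is a smooth fibration with irreducible fibers, and there are finitely many points over each point. So the preimage of $\Sbar_\lambda$ is some $\cM^w$.
\end{proof}

\section{\texorpdfstring{A rational resolution of $\Sbar_\lambda$}{A rational resolution of splitting loci}}\label{sec:res}
We now finish the proof of Theorem \ref{thm:main}. Each stratum has a conical transversal slice. The main point is that the weighted blow-up of the vertex is intrinsic to $\Bun_G$.

\subsection{The weight filtration}
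For a dominant coweight $\mu$, let $U_\mu$ be the affine space with coordinates $c_{\alpha,j}$, where $\alpha$ is a root and $0<j<\langle\alpha,\mu\rangle$. It carries the family of bundles with transition function
\[
\Big(\prod_{\alpha,j}x_\alpha(c_{\alpha,j}z^j)\Big)z^\mu,
\]
where the $x_\alpha$ are the root homomorphisms and the product is taken in a fixed order. Conjugation by $\mu(\tau)$ makes this family $\Gm$-equivariant, with $\deg c_{\alpha,j}=\langle\alpha,\mu\rangle>0$.

The \v Cech complex shows that the vectors $z^je_\alpha$ with $0<j<\langle\alpha,\mu\rangle$ form a basis of $H^1(\ad E_\mu)$, and that all weights of $\mu$ on $H^0(\ad E_\mu)$ are $\le0$. So $U_\mu\to\Bun_G$ is smooth at the origin, and hence everywhere by contraction. The group $\Aut(E_\mu)$ is smooth and connected, and $\Sig_\mu$ has codimension $h^1(\ad E_\mu)$ \cite{Ram83}. The preimage of $\Sig_\mu$ in $U_\mu$ is therefore finite and $\Gm$-stable, so it is the origin.

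\begin{lemma}\label{lem:descent}
For $n\ge1$ there are ideal sheaves $\cI_{\mu,n}$ on $\Bun_G$, with zero set $\Sbar_\mu$, whose pullbacks to $U_\mu$ are the ideals $k[U_\mu]_{\ge n}$.
\end{lemma}
\begin{proof}
Put $\mathfrak a=k[U_\mu]_{\ge n}$ and $\Gamma=U_\mu\times_{\Bun_G}U_\mu$. This is an affine scheme with a $\Gm$-action, and its two projections $q_1,q_2$ are smooth and equivariant. The fiber $q_1^{-1}(0)$ is $\Aut(E_\mu)$, and its identity element is a fixed point. At this point, complete the functions $q_1^*c_{\alpha,j}$ to a regular system of parameters by homogeneous functions $y_i$. The $y_i$ are local coordinates on $\Aut(E_\mu)$, so they have degree $\le0$.

Let $f\in\mathfrak a$ be homogeneous. Every monomial in the power series expansion of $q_2^*f$ has total degree at least $n$. Hence its degree in the variables $q_1^*c_{\alpha,j}$ alone is at least $n$. So $q_2^*f$ vanishes on the scheme $q_1^{-1}(V(\mathfrak a))$ near the identity. This scheme is smooth over a local Artinian ring with connected fiber, so it has only one associated point. Therefore $q_2^*f$ vanishes on all of it.

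By symmetry $q_1^*\mathfrak a=q_2^*\mathfrak a$. Thus $V(\mathfrak a)$ descends to the open image of $U_\mu$ in $\Bun_G$, and we take its scheme-theoretic closure.
\end{proof}

\subsection{Weighted blow-ups}
Let $\cJ_\bullet$ be a finitely generated multiplicative filtration by ideals on a stack $X$, with $\cJ_n=\cO_X$ for $n\le0$. Its \emph{weighted blow-up} is obtained from $\Spec_X\bigoplus_{n\in\Z}\cJ_n\tau^{-n}$ by removing the common zeros of the summands with $n>0$ and taking the stack quotient by $\Gm$. It is proper over $X$ and commutes with smooth base change. The exceptional divisor is $\tau=0$, and its complement is $X\setminus V(\cJ_1)$.

\begin{lemma}\label{lem:cone}
Let $C=\Spec A$ be a strongly $F$-regular cone of positive dimension. The weighted blow-up along $A_{\ge\bullet}$ is
\[
\pi:[((C\setminus0)\times\bA^1)/\Gm]\to C,\qquad(x,\tau)\mapsto\tau\cdot x,
\]
and $R\pi_*\cO=\cO_C$.
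\end{lemma}
\begin{proof}
The algebra $\bigoplus A_{\ge n}\tau^{-n}$ is a polynomial ring in $\tau$ over $\bigoplus A_n\tau^{-n}\cong A$. This gives the description of $\pi$, and shows that $R^j\pi_*\cO=\bigoplus_{n\ge0}H^j(C\setminus0,\cO)_n$. So it suffices to prove that the local cohomology $H^j_{\mathfrak m}(A)_n$ vanishes for all $j$ and all $n\ge0$. Choose a homogeneous $f\ne0$ of degree $d$ so large that $H^j_{\mathfrak m}(A)_{\ge d}=0$. For some $e$, the map $a\mapsto fa^{p^e}$ splits. It therefore embeds $H^j_{\mathfrak m}(A)_n$ in $H^j_{\mathfrak m}(A)_{p^en+d}=0$.
\end{proof}

To remove the stack structure, we use Bergh's destackification theorem \cite[Theorem 1.2]{Ber17}. It says that a smooth stack of finite type over $k$, with finite inertia and diagonalizable stabilizers, can be modified so that its coarse space becomes smooth. The modification is a sequence of blow-ups in smooth centers and root constructions along smooth divisors.

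\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $k$ has characteristic $p$. Let $X$ be a variety smooth over $\Sbar_\lambda$. By Proposition \ref{prop:Freg} it is strongly $F$-regular, hence Cohen--Macaulay. Its image $\cX_0\subset\Sbar_\lambda$ is open and has finitely many points. List those other than $\lambda$ as $\mu_1,\dots,\mu_m$, by decreasing codimension. Put $\cX_i=\cX_0\setminus\{\mu_1,\dots,\mu_i\}$. Then $\cX_i$ is open, and $\mu_{i+1}$ is a closed point of it.

We construct stacks $X=X_0\leftarrow X_1\leftarrow\dots\leftarrow X_m$, with filtrations $\cJ_{j,\bullet}$ on $X_i$ for $j>i$, such that the following holds.
\begin{itemize}
\item[$(\dagger_i)$] Some smooth cover of $X_i$ has a smooth map to $\cX_i$, and on this cover $\cJ_{j,\bullet}$ is the pullback of $\cI_{\mu_j,\bullet}$ for all $j>i$.
\end{itemize}
On $X_0$ we take the pullbacks. Given $X_i$, let $\pi:X_{i+1}\to X_i$ be the weighted blow-up along $\cJ_{i+1,\bullet}$. Pull back the remaining ideals and saturate them with respect to the exceptional divisor.

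We claim that $(\dagger_{i+1})$ holds and that $R\pi_*\cO=\cO$. Both assertions are smooth-local on $X_i$, and they are clear away from the center. By $(\dagger_i)$ and Lemma \ref{lem:descent}, we may replace $X_i$ by the preimage $C\subset U_{\mu_{i+1}}$ of $\Sbar_\lambda$, with its degree filtration. Then $R\pi_*\cO=\cO$ by Proposition \ref{prop:Freg} and Lemma \ref{lem:cone}. The blow-up has the smooth cover $(C\setminus0)\times\bA^1$, which maps smoothly to $\cX_{i+1}$ through the first projection. Where $\tau\ne0$, the maps $(x,\tau)\mapsto x$ and $(x,\tau)\mapsto\tau\cdot x$ are isomorphic as maps to $\Bun_G$. Moreover, ideals pulled back by the first projection are $\tau$-saturated. This proves $(\dagger_{i+1})$.

Since $\cX_m=\Sig_\lambda$, the stack $X_m$ is smooth. It is proper and birational over $X$. By construction it is the quotient of a scheme by $\Gm^m$, with finite inertia. Apply Bergh's theorem, and let $\widetilde X$ be the resulting smooth coarse space. Each step induces a projective birational map on coarse spaces, so $\rho:\widetilde X\to X$ is a resolution by a scheme. Smooth blow-ups, root constructions and coarse space maps of tame stacks all satisfy $R\pi_*\cO=\cO$. Hence $R\rho_*\cO_{\widetilde X}=\cO_X$.

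Now let $k$ have characteristic zero. The group $G$, the cell $C_v$ and the family on it are defined over $\Z$. The locus where this family is isomorphic to the point $w$ is constructible, being the image of an Isom scheme. So for almost all $p$, the reduction of $X^w_v$ is the variety $X^w_v$ in characteristic $p$. By Proposition \ref{prop:Freg} and Smith's theorem, $X^w_v$ has rational singularities. In characteristic zero this property is smooth-local, so it holds for $\Sbar_\lambda$.
\end{proof}

\section{Splitting loci of coherent sheaves}\label{sec:coh}
In this section we prove Theorem \ref{thm:coh}. Let $V$ and $W$ be vector spaces of dimensions $n$ and $N=n+r$, with $r\ge0$. Put $R=\Hom(V,W)^{\oplus2}$ and $H=\GL(V)\times\GL(W)$. A pencil $(X,Y)\in R$ is a map $V\otimes\cO(-1)\to W\otimes\cO$, with fiber $X-xY$ at $x\in\bA^1$ and $Y$ at $\infty$. Let $R^\circ$ be the open set where this map of sheaves is injective. Taking cokernels identifies $[R^\circ/H]$ with the open substack of $\Coh$ of sheaves $E$ of rank $r$ and degree $n$ with $H^1(E(-1))=0$ \cite[Proposition 1.1]{Str87}. Here $V=H^0(E(-1))$ and $W=H^0(E)$. After a twist, any bounded family lies in such a chart. So Theorem \ref{thm:coh} follows from the next statement.

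\begin{theorem}\label{thm:pencil}
Let $S\subset R$ be the closure of an $H$-orbit $O\subset R^\circ$. Then $S$ is Cohen--Macaulay and has an $H$-equivariant resolution $\rho$ with $R\rho_*\cO=\cO_S$. In positive characteristic, $S$ is strongly $F$-regular.
\end{theorem}

The hypothesis $O\subset R^\circ$ cannot be dropped: Zwara \cite{Zwa03} found a pencil whose orbit closure is neither unibranch nor Cohen--Macaulay.

\subsection{Flags of subpencils}
We use flags in the manner of Reineke \cite{Rei03}. Let $E$ be the sheaf corresponding to $O$, and choose the coordinate on $\bP^1$ so that $E$ has no torsion at $\infty$. The torsion at each point is described by a Young diagram, whose rows are the lengths of its cyclic summands. List the lengths of the columns of all these diagrams as $m_1\ge\dots\ge m_t$, and let $x_b$ be the point to which the $b$-th column belongs. Write
\[
E/\mathrm{torsion}=\bigoplus_{b=t+1}^s\cO(a_b)^{\oplus r_b},\qquad a_{t+1}\ge\dots\ge a_s\ge0.
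\]
We call this decomposition \emph{fine} if all $r_b=1$, and \emph{coarse} if the $a_b$ are distinct. Put $(l_b,r_b)=(m_b,0)$ for $b\le t$, and $l_b=a_br_b$ for $b>t$.

Let $\cF$ be the variety of pairs of flags $0=V^0\subset\dots\subset V^s=V$ and $0=W^0\subset\dots\subset W^s=W$ whose quotients $L_b=V^b/V^{b-1}$ and $M_b=W^b/W^{b-1}$ have dimensions $l_b$ and $l_b+r_b$. Define $Z\subset\cF\times R$ by the conditions
\[
XV^b+YV^b\subset W^b\quad\text{for all }b,\qquad(X-x_bY)V^b\subset W^{b-1}\quad\text{for }b\le t.
\]
Then $Z$ is a vector bundle over $\cF$, and the projection $\rho:Z\to R$ is projective.

For $b>t$, the $b$-th diagonal block induces a map
\[
L_b\otimes H^1(\cO(-a_b-2))\to M_b\otimes H^1(\cO(-a_b-1))
\]
between spaces of equal dimension. Let $\Theta_b\subset Z$ be the divisor of its determinant. Its complement is the locus where the block is injective with cokernel $\cO(a_b)^{\oplus r_b}$. The determinant is a semi-invariant of weight $(\det M_b)^{a_b}(\det L_b)^{-a_b-1}$. This weight generates the group of characters that are trivial on the scalars, and any factor of the determinant is again a semi-invariant. So $\Theta_b$ is a prime divisor, except that it is empty when $a_b=0$.

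\begin{lemma}\label{lem:geometry}
\begin{enumerate}
\item Suppose $t=0$. Then $\rho^{-1}(O)=Z\setminus\bigcup\Theta_b$. The fiber over a point of $O$ is the variety of filtrations of $E$ with quotients $\cO(a_b)^{\oplus r_b}$. It is a product of flag varieties, and a point in the coarse case.
\item Suppose $t>0$, and let $\rho':Z'\to R'$ be the construction with the first block deleted. Then $\rho$ factors as $Z\to R_1\to R$, where the first map is Zariski locally $\mathrm{id}\times\rho':\bA^M\times Z'\to\bA^M\times R'$. The second map is a closed immersion over the open set $R^*$ where $Y$ is injective and $\rk(X-x_1Y)\ge n-m_1$.
\item In all cases $\rho(Z)=S$. In the coarse case $\rho:Z\to S$ is birational.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A point outside $\bigcup\Theta_b$ is an injective pencil together with a filtration of its cokernel with the stated quotients. The filtration splits because the $a_b$ decrease. So $Z\setminus\bigcup\Theta_b$ maps onto $O$ with the stated fibers, and $\rho(Z)=S$. Since $\Aut(E)$ is smooth and connected, $\rho^{-1}(O)$ is a homogeneous bundle over $O=H/\Aut(E)$ with smooth connected fiber. The filtrations form a complete open subset of this fiber, hence all of it.

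(2) Let $R_1$ parametrize the tuples $(V^1,W^1,X,Y)$ satisfying the conditions for $b=1$. Over a standard affine chart of the two Grassmannians, choosing complements to $V^1$ and $W^1$ gives the product structure. Over $R^*$ we recover $V^1=\ker(X-x_1Y)$ and $W^1=YV^1$, also in families. So $R_1\to R$ is a proper monomorphism there.

(3) Use induction on $t$, the case $t=0$ being (1). The socle filtrations of the torsion of $E$ give a point of $Z$ over $O\subset R^*$. So a general point of $Z$ lies over $R^*$. Its cokernel has socle of dimension $m_1$ at $x_1$, and by induction the quotient by this socle is the sheaf attached to the shorter list. These two facts determine the cokernel, so it is $E$. Birationality follows from (2).
\end{proof}

\subsection{An anticanonical divisor}
In $\operatorname{Pic}Z$ put
\[
\gamma_b=c_1(L_b),\qquad\delta_b=c_1(M_b)-c_1(L_b),\qquad h_b=\delta_{b+1}+\dots+\delta_s.
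\]
Then $\sum\gamma_b=\sum\delta_b=0$, so $h_0=h_s=0$. We also have $\Theta_b\sim a_b\delta_b-\gamma_b$. When $t=0$, this gives the relation
\begin{equation}\label{eq:relation}
\sum_b\Theta_b+\sum_{0<b<s}(a_b-a_{b+1})h_b\sim0.
\end{equation}

\begin{lemma}\label{lem:canonical}
We have $-K_Z\sim\sum_{b>t}r_b(\Theta_b+h_{b-1}+h_b)$.
\end{lemma}
\begin{proof}
The tangent bundle of $\cF$ has graded pieces $\Hom(L_b,L_{b'})$ and $\Hom(M_b,M_{b'})$ for $b<b'$. The quotient of the trivial bundle $R$ by $Z$ has graded pieces $\Hom(L_b,M_{b'})^{\oplus2}$ for $b<b'$, and $\Hom(L_b,M_b)$ for $b\le t$. A pair $b<b'$ therefore contributes
\[
(r_b\gamma_{b'}+r_{b'}\gamma_b-l_b\delta_{b'}-l_{b'}\delta_b)+(r_b\delta_{b'}-r_{b'}\delta_b)
\]
to $-K_Z$. The first brackets add up to $\sum_b(l_b\delta_b-r_b\gamma_b)$, and the second to $\sum_br_b(h_{b-1}+h_b)$. Each $b\le t$ contributes a further $-l_b\delta_b$.
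\end{proof}

From now on $Z$ is the fine variety, unless we say otherwise, and $n>0$. Fix bases of $V$ and $W$. Let $V_i^+,W_j^+$ be the spans of the first $i$ and $j$ basis vectors, and $V_i^-,W_j^-$ the spans of the last ones. For $\Phi\in\{X,Y\}$, the sign $\pm$ will mean $-$ if $\Phi=X$ and $+$ if $\Phi=Y$. For $t\le b<s$, let $D^\Phi_b\sim h_b$ be the divisor of the determinant of
\[
V/V^b\oplus W^\pm_{r-(b-t)}\longrightarrow W/W^b,
\]
where the first summand is mapped by $\Phi$. By Lemma \ref{lem:canonical}, the divisor
\[
\Delta=\sum_{b>t}\Theta_b+\sum_{t\le b<s}D_b^X+\sum_{t<b<s}D_b^Y
\]
is anticanonical.

We check that $\Delta$ is reduced. Outside a subset of codimension two, $\Phi$ is injective on each diagonal block with index greater than $t$. There the subspace $W^b+\Phi(V)$ defines an $H$-equivariant map to a Grassmannian. This map is a locally trivial fibration with irreducible fibers, and $D_b^\Phi$ is the preimage of a Schubert divisor. So $D_b^\Phi$ is prime, and its stabilizer in $\GL(W)$ is that of $W^\pm_{r-(b-t)}$. These stabilizers are distinct proper subgroups, while the $\Theta_b$ are $H$-stable and distinct.

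\subsection{A splitting by minors}
Let $k$ have characteristic $p$. Let $\widehat\cF$ be the variety of pairs of complete flags $(V_\bullet,W_\bullet)$. On $\widehat\cF\times R$, for $-n<j<N$, let $p_j(\Phi)$ be the determinant of the following map induced by $\Phi$:
\[
\begin{cases}
V_{N-j}\to W/W_j&\text{if }j\ge r,\\
V\oplus W^\pm_{r-j}\to W/W_j&\text{if }0\le j\le r,\\
V^\pm_{n+j}\to W/W^\pm_{r-j}&\text{if }j\le0.
\end{cases}
\]
The definitions agree where they overlap. For $j\le0$, $p_j(\Phi)$ is an ordinary minor of size $n+j$, and we set $p_{-n}=1$. The product $\prod_jp_j(\Phi)$ is a section of $\bigotimes_i\det V_i^\vee\otimes\bigotimes_j\det(W/W_j)$, which is a square root of $\omega^{-1}$. So
\[
\sigma=\prod_{-n<j<N}p_j(X)\,p_j(Y)
\]
is an anticanonical section. Define a function $g$ on $R$ by
\[
g=p_0(Y)\quad\text{if }t=0,\qquad g=p_0(Y)\,p_{-m_1}(X-x_1Y)\quad\text{if }t>0,
\]
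using the sign $-$ in the last factor. Note that $\{g\ne0\}$ lies in $R^\circ$, and in $R^*$ if $t>0$.

\begin{proposition}\label{prop:split}
Suppose that all $x_b$ are $0$, and let $\psi$ be the map defined by $(\sigma/g)^{p-1}$. Then $\psi(g^{p-1})$ is a nonzero constant. The induced map on $\cF\times R$ is compatible with $Z$ and with each component of $\Delta$. The induced map on $R$ is compatible with $S$.
\end{proposition}
\begin{proof}
The section $\sigma$ is homogeneous of degree $2nN=\dim R$ in $(X,Y)$. So $\psi(g^{p-1})$ has degree zero and is constant. To see that it is nonzero, we find coordinates in which an initial term of $\sigma$ is the product of all the variables.

On the big cell write $W_j=PW_j^+$ and $V_i=Q^{-1}V_i^+$, with $P$ and $Q$ lower unitriangular. Write $X=P\xi Q$ and $Y=P\eta Q$. The free entries of $P,Q,\xi,\eta$ are coordinates. For a matrix $A$, let $[A]_j$ be the minor whose main diagonal consists of all entries $A_{\mu\nu}$ with $\mu-\nu=j$. Since $P$ and $Q$ preserve the flags $W^-_\bullet$ and $V^-_\bullet$, we have $p_j(X)=\pm[\xi]_j$ for all $j$.

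Give $\eta_{\mu\nu}$ the weight $\nu-\mu$, and all other variables the weight zero. Up to sign, the part of $p_j(Y)$ of highest weight is
\[
[\eta]_j\quad(j\ge r),\qquad[P]_{r-j}[\eta]_j\quad(0\le j\le r),\qquad[P]_{r-j}[\eta]_j[Q]_{-j}\quad(j\le0).
\]
The middle case follows from Laplace expansion and Jacobi's formula for the minors of $P^{-1}$. The last follows from the Cauchy--Binet formula. So the initial form of $\sigma$ is
\[
\pm\prod_j[\xi]_j[\eta]_j\prod_{0<i<N}[P]_i\prod_{0<i<n}[Q]_i.
\]
Now give the $(\mu,\nu)$ entry of each matrix the weight $-(\mu-\nu)^2$. The initial term of each minor is then its main diagonal, and we obtain the product of all the variables, as required.

Next, let $\Omega\subset\widehat\cF\times R$ be the smooth subvariety $\{\Phi V_u\subset W_v\}$, of codimension $u(N-v)$. Put
\[
\nu_j=\#\{i:1\le i\le u,\ v<i+j\le N\},\qquad\text{so that}\qquad\sum_j\nu_j=u(N-v).
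\]
On $\Omega$, the matrix defining $p_j(\Phi)$ has corank at least $\nu_j$. For $j\ge0$ this is because it maps $V_{\min(u,N-j)}$ into a space of dimension $\max(v-j,0)$. For $j\le0$ it is because $\rk\Phi\le n-u+v$. So $p_j(\Phi)$ has multiplicity at least $\nu_j$ along $\Omega$. Suppose that $u\le v$, or that $t>0$, $\Phi=X$ and $u\le v+m_1$. Then the factors of $g$ contribute nothing to this count. Hence $\Omega$ is compatible with $\psi$.

Suppose further that $c=v-u$ satisfies $0\le c<r$, with $c>0$ if $\Phi=Y$. Then $\nu_c=0$, and $p_c(\Phi)$ is a factor of $\sigma/g$. On $\Omega$ its matrix is block triangular, with one diagonal block equal to $V/V_u\oplus W^\pm_{r-c}\to W/W_v$. So along the divisor in $\Omega$ where this block degenerates, $\sigma/g$ has multiplicity at least $u(N-v)+1$. That divisor is therefore compatible too.

The preimage of $Z$ in $\widehat\cF\times R$ is an intersection of such subvarieties $\Omega$. Intersecting it with the divisors just described gives the preimages of the $D_b^\Phi$ that occur in $\Delta$. Finally, let $b>t$ with $a_b>0$. A point of $Z$ lies on $\Theta_b$ exactly when $X$ and $Y$ map some line of $L_b$ into a common line of $M_b$. So $\Theta_b$ is the image of the locus cut out by the further conditions $XV_u+YV_u\subset W_v$, where $u=\dim V^{b-1}+1$ and $v=\dim W^{b-1}+1$. Pushing forward to $\cF\times R$ and to $R$ completes the proof.
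\end{proof}

\subsection{Connectedness of fibers}
When $t=0$ we need to know that $S\cap R^\circ$ is unibranch. Zwara proved results of this kind for modules \cite{Zwa02}. We give a direct argument.

For $\underline a\in\Z^r$ and a sheaf $E'$ of rank $r\ge1$, let $Q_{\underline a}(E')$ be the projective hyper-Quot scheme of filtrations $0=E'_0\subset\dots\subset E'_r=E'$ whose $b$-th quotient has rank one and degree $a_b$.

\begin{lemma}\label{lem:connected}
The scheme $Q_{\underline a}(E')$ is connected or empty. Whether it is empty depends only on $\underline a$, on $E'/\mathrm{torsion}$, and on the length of the torsion of $E'$.
\end{lemma}
\begin{proof}
This is clear for $r=1$, and we use induction. Write $E'=A\oplus E''$, where $A$ is the sum of the torsion and of a line bundle summand $\cO(f)$ of largest degree. Let $Q$ be the image of $Q_{\underline a}(E')$ under $E'_\bullet\mapsto E'_1$. It is a closed, $\Aut(E')$-stable subset of a Quot scheme, and the fibers over it are connected by induction.

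Let $Q_0$ be the set of subsheaves of $A$ of colength $c=\deg A-a_1$. It is empty if $c<0$. Otherwise it is nonempty and connected. Indeed, such a subsheaf is reached in $c$ steps of colength one, and the projectivization of a rank one sheaf on $\bP^1$ is connected. For $E'_1\in Q_0$, the quotient $E'/E'_1$ is the sum of $E''$ and a torsion sheaf of length $c$. By induction, $Q_0$ is either contained in $Q$ or disjoint from it, according to a condition on $E''$ and $c$ alone.

It remains to see that every connected component of $Q$ meets $Q_0$. By Borel's theorem, the unipotent subgroup $\Hom(E'',\cO(f))\subset\Aut(E')$ has a fixed point $E'_1$ on each component. Since $(E'')^\vee(f)$ is globally generated, the only line in the generic fiber of $E'$ fixed by this group is that of $A$. Hence $E'_1\subset A$.
\end{proof}

\begin{lemma}\label{lem:unibranch}
If $t=0$, the normalization map of $S\cap R^\circ$ is bijective.
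\end{lemma}
\begin{proof}
By Lemma \ref{lem:geometry}(1), the normalization of $S$ is $\Spec H^0(Z,\cO_Z)$. Let $E'$ be a point of $\Sbar_E$. The number of branches at $E'$ does not change if we twist both sheaves by $\cO(j)$. So it suffices to show that for $j\gg0$, in the chart for $E(j)$, the fiber of $\rho$ over the pencil of $E'(j)$ is connected.

For large $j$, taking global sections defines a morphism from $Q_{\underline a}(E')$ to this fiber. We claim that it is onto. A point of the fiber gives subpencils with cokernels $E_b$ of rank $b$, and maps $E_b\to E'(j)$ that are injective on global sections. Here $h^0(E_b)\ge bj$. The kernel of $E_b\to E'(j)$ has no sections, so it is torsion free. If it were nonzero, the image would have rank less than $b$ and at least $bj$ sections. But a subsheaf of $E'(j)$ of rank less than $b$ has at most $(b-1)j+C$ sections, with $C$ independent of $j$. So the $E_b$ form a filtration of $E'(j)$. This proves the claim, and Lemma \ref{lem:connected} applies.
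\end{proof}

\subsection{Proof of Theorem \ref{thm:pencil}}
Let $k$ have characteristic $p$. We prove by induction on $t$ that
\begin{equation}\label{eq:star}
Z\text{ is globally $F$-regular, and }k[R]\to H^0(Z,\cO_Z)\text{ is surjective.}
\end{equation}
If $n=0$, then $Z$ is a flag variety and this is well known. So let $n>0$.

\emph{Step 1: $t=0$.} By Proposition \ref{prop:split}, $Z$ is split along $\Delta$. By \eqref{eq:relation}, there is a regular function $f$ on $Z$ with divisor $\sum\Theta_b+\sum_{0<b<s}(a_b-a_{b+1})D^Y_b$. The open set $Z_f$ is projective over an affine variety and lies over $O$. The class $\sum h_b$ is ample on the flag varieties of Lemma \ref{lem:geometry}(1), so $\sum_{0<b<s}D_b^Y$ is ample on $Z_f$. It follows that $Z\setminus\Delta$ is affine. By Lemma \ref{lem:Freg}, $Z$ is globally $F$-regular, and the normalization of $S$ is strongly $F$-regular.

By Proposition \ref{prop:split}, $S$ is weakly normal and is split along $\operatorname{div}g$. By Lemma \ref{lem:unibranch}, $S_g$ is normal, hence strongly $F$-regular. Lemma \ref{lem:Freg}(1) now shows that $S$ is strongly $F$-regular. In particular it is normal, which gives \eqref{eq:star}.

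\emph{Step 2: $t>0$ and all $x_b=0$.} By Lemma \ref{lem:geometry}(2), Lemma \ref{lem:Freg}(3) and induction, $Z_g$ is globally $F$-regular and $H^0(Z_g,\cO)=k[S_g]$. This much holds for any values of the $x_b$. In particular $S_g$ is strongly $F$-regular. By Proposition \ref{prop:split}, both $Z$ and $S$ are split along $\operatorname{div}g$, so both are globally $F$-regular. Then $H^0(Z,\cO_Z)$ is a finite birational extension of the normal ring $k[S]$, and \eqref{eq:star} follows.

\emph{Step 3: $t>0$ and arbitrary $x_b$.} For $\varepsilon\in\bA^1$, let $Z_\varepsilon$ be the variety defined with the points $\varepsilon x_b$. These varieties form a vector bundle over $\cF\times\bA^1$. For $\varepsilon\ne0$, scaling $X$ identifies $Z_\varepsilon\to R$ with $Z\to R$.

By Step 2 and Lemma \ref{lem:Freg}(2), we have $H^1(\cF,\operatorname{Sym}^dZ_0^\vee)=0$ for all $d$. So for each $d$, the spaces $H^0(Z_\varepsilon,\cO)_d$ form a vector bundle near $\varepsilon=0$. Surjectivity in degree $d$ therefore spreads from $Z_0$ to general $Z_\varepsilon$, and so it holds for $Z$.

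The determinants defining $\Delta$ give a relative anticanonical section $\theta_\varepsilon$ of the family. Let $g_\varepsilon$ be the function $g$ for $Z_\varepsilon$. Since $\Delta$ is reduced, Proposition \ref{prop:split} gives a splitting of $Z_0$ whose section has the form $(\theta_0g_0)^{p-1}u_0$, with $u_0$ a homogeneous regular function. Extend $u_0$ to functions $u_\varepsilon$ of the same degree, for $\varepsilon$ near $0$. The map defined by $(\theta_\varepsilon g_\varepsilon)^{p-1}u_\varepsilon$ sends $1$ to a function of degree zero, that is, to a constant. The $p$-th power of this constant is regular in $\varepsilon$ and is nonzero at $\varepsilon=0$. So a general $Z_\varepsilon$ is split along $\operatorname{div}g_\varepsilon$. As noted in Step 2, the complement of this divisor is globally $F$-regular. Lemma \ref{lem:Freg}(1) completes the proof of \eqref{eq:star}.

By \eqref{eq:star} and Lemma \ref{lem:Freg}(2), $S$ is strongly $F$-regular. Let $\overline Z$ be the coarse variety, which is an equivariant resolution of $S$ by Lemma \ref{lem:geometry}(3). The forgetful map $\pi:Z\to\overline Z$ satisfies $\pi_*\cO=\cO$ generically, hence everywhere because $\overline Z$ is normal. So $\overline Z$ is globally $F$-regular, and $R\rho_*\cO_{\overline Z}=\cO_S$.

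In characteristic zero, spread $Z\to R$ out over a finitely generated ring containing the $x_b$. After shrinking the base, the geometric fibers of the image are the reduced images of the fibers of $Z$. In positive characteristic these are strongly $F$-regular, so $S$ has rational singularities by Smith's theorem. Again $\overline Z$ is the required resolution. \qed

\section{Discrepancies}
In this section $k$ has characteristic zero, and we use the coarse resolution to prove Theorem \ref{thm:discrep}. Write $\cO(\vec e)=\bigoplus_{b=1}^s\cO(a_b)^{\oplus r_b}$ with $a_1>\dots>a_s$. We may assume $s\ge2$, since otherwise $\Sbar_{\vec e}$ is smooth. After twisting we may assume that $a_s\ge1$ and that any given point lies in the chart of Section \ref{sec:coh}. We restrict $S$ and $\overline Z$ to the open set of pencils whose cokernel is a vector bundle of rank $r$.

We need two known results. By \cite[Theorem 1]{Lin25b}, $\Sbar_{\vec e}$ is $\Q$-Gorenstein exactly in the following cases:
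\begin{enumerate}
\item[(i)] all gaps $a_b-a_{b+1}$ equal $1$, and $r_b=r_{b+2}$ for all $b$;
\item[(ii)] all gaps equal $2$, and all $r_b$ are equal and at least $2$;
\item[(iii)] all gaps equal some $d\ge2$, and all $r_b=1$.
\end{enumerate}
By \cite[proof of Proposition 9.1]{LLV25}, the strata of codimension one in $\Sbar_{\vec e}$ correspond to the indices $b$ with $r_b\ge2$ whose adjacent gaps are at least $2$. Such a stratum is obtained by replacing two copies of $a_b$ with $a_b-1$ and $a_b+1$.

\begin{proof}[Proof of Theorem \ref{thm:discrep}]
In each of the three cases there is a constant $\kappa$ with $r_b+r_{b+1}=\kappa(a_b-a_{b+1})$ for all $b$. Lemma \ref{lem:canonical} and \eqref{eq:relation} give
\[
K_{\overline Z}\sim_\Q\sum_b(\kappa-r_b)\Theta_b.
\]
By Lemma \ref{lem:geometry}(1), every exceptional divisor of $\overline Z\to S$ is one of the $\Theta_b$.

In case (ii), each $\Theta_b$ dominates a stratum of codimension one. So the resolution is small and $S$ is terminal.

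In the other two cases there are no strata of codimension one, so every nonempty $\Theta_b$ is exceptional. Hence $K_S\sim_\Q0$, and the discrepancy of $\Theta_b$ is $\kappa-r_b$. In case (i) this is positive, so $S$ is terminal.

In case (iii) we have $\overline Z=Z$, and $\Theta_b$ has log discrepancy $\kappa=2/d$. Some $\Theta_b$ is nonempty as soon as the chart meets a smaller stratum. Put $\Theta=\sum\Theta_b$. By Proposition \ref{prop:split}, $Z$ is split compatibly with $\Theta$ modulo every prime, so the pair $(Z,\Theta)$ is log canonical \cite{HW02}. For any divisor $\Xi$ over $S$, the log discrepancies satisfy
\[
A_S(\Xi)=A_{(Z,\Theta)}(\Xi)+\tfrac2d\operatorname{ord}_\Xi(\Theta).
\]
This is at least $2/d$ if $\operatorname{ord}_\Xi(\Theta)>0$. Otherwise it equals $A_Z(\Xi)\ge1\ge2/d$.
\end{proof}

\end{document}
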